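# Necessary and sufficient conditions for BMO estimates of bounded oscillation operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karagulyan proved a local oscillation estimate, and hence BMO bounds, for bounded oscillation operators. He assumed a doubling ball-basis, a logarithmic localization condition and a vanishing condition. We replace all three assumptions by one testing condition, which is necessary and sufficient on every ball-basis. On doubling bases the same test characterizes boundedness on BMO, and two related tests characterize pointwise sparse bounds by mean oscillations. For translation-invariant families on $\mathbb R^d$ all the tests hold automatically. We also show that the logarithm in Karagulyan's theorem cannot be replaced by any weaker modulus.

## 1. Introduction

### 1.1. Setting

A *ball-basis* [K1] in a measure space $(X,\mu)$ is a family of measurable sets, called balls, with the following properties.

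- **(B1)** $0<\mu(B)<\infty$ for every ball $B$.
- **(B2)** Any two points lie in a common ball.
- **(B3)** For every measurable $E$ and $\varepsilon>0$ there is a countable union of balls $U$ with $\mu(E\triangle U)<\varepsilon$.
- **(B4)** Every ball $B$ has a hull. This is a ball $B^*$ with $\mu(B^*)\le K\mu(B)$ that contains every ball $A$ with $A\cap B\ne\emptyset$ and $\mu(A)\le2\mu(B)$.

The basis is *doubling* if every $B$ with $B^*\ne X$ lies in a ball $B'$ with $2\mu(B)\le\mu(B')\le\eta\mu(B)$.

Fix $1\le r<\infty$. For a real function $f$, let $f_B$ be its mean over $B$, and put
$$\langle f\rangle_B=\Big(\frac1{\mu(B)}\int_B|f|^r\Big)^{1/r},\qquad \Omega(f;B)=\langle f-f_B\rangle_B,\qquad \|f\|_{\rm BMO}=\sup_B\Omega(f;B),$$
$$\langle f\rangle_B^*=\sup_{A\supset B}\langle f\rangle_A,\qquad \Omega^*(f;B)=\sup_{A\supset B}\Omega(f;A).$$
For every constant $c$ we have $\Omega(f;B)\le2\langle f-c\rangle_B$. Let $\mathrm{OSC}_E(u)$ be the essential oscillation of $u$ on $E$, and let
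$$\mathrm{OSC}_{B,\beta}(u)=\inf\{\mathrm{OSC}_E(u):E\subset B,\ \mu(E)>\beta\mu(B)\}.$$
A countable family of balls $R$, with repetitions allowed, is *$\gamma$-sparse* if its members have pairwise disjoint subsets of measure at least $\gamma\mu(R)$. Logarithms are to base 2.

### 1.2. Known results

Let $\omega:[1,\infty)\to[0,1]$ be non-increasing. A linear operator $T:L^r\to L^0$ belongs to $\mathrm{BO}_\omega$ if
$$\mathrm{OSC}_B(Tf)\le L_\omega(T)\sup_{A\supset B}\omega\Big(\frac{\mu(A)}{\mu(B)}\Big)\langle f\rangle_A\qquad\text{whenever } f=0\text{ on }B^*.$$
The case $\omega\equiv1$ is the basic bounded oscillation condition. A family $(T_\alpha)$ is *uniformly vanishing* if for all $B$ and $\varepsilon>0$ there is a ball $B'\supset B$ such that $\sup_\alpha\mathrm{OSC}_B(T_\alpha1_A)\le\varepsilon$ for all balls $A\supset B'$.

**Theorem K** (Karagulyan [K3, Theorem 1.1]). *Let the basis be doubling. Let $(T_\alpha)$ be a uniformly vanishing family of linear operators with $L_\omega:=\sup_\alpha L_\omega(T_\alpha)<\infty$, where $\omega(t)=1/\log(1+t)$. Let $\mathcal Tf$ be one of $\sup_\alpha T_\alpha f$, $\inf_\alpha T_\alpha f$, $\sup_\alpha|T_\alpha f|$. Then, for $f\in L^r$ and $0<\beta<1$,*
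$$\mathrm{OSC}_{B,\beta}(\mathcal Tf)\le C_{K,\eta,r}\big((1-\beta)^{-1/r}\|\mathcal T\|_{L^r\to L^{r,\infty}}+L_\omega\big)\,\Omega^*(f;B).\tag{1}$$

In [K3] this is used to prove boundedness on BMO, under a further regularity assumption on the basis. Under the logarithmic and vanishing hypotheses, [K2] gives for each ball a pointwise sparse bound with coefficients $\Omega^*(f;R)$, and BMO corollaries. For a single convolution singular integral, boundedness on BMO goes back to Peetre [P].

On $\mathbb R^d$, Lerner [Le] proved the bound $|Tf|\le C\sum_{R}\Omega(f;R)1_R$, over a sparse family, for Dini Calderón–Zygmund operators with $T1=0$. This improved a result of Benea and Bernicot [BB]. For Hölder kernels, Di Plinio [DP] and J. Li [Li] characterized such bounds by $T1\in L^\infty$. Di Plinio also obtained smaller coefficients for those kernels, which we do not pursue. These global sparse bounds imply neither (1) nor boundedness on BMO; see §7.

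### 1.3. New results

We treat a family of operators as one vector-valued operator. Let $V$ be a normed space and let $\mu^*$ denote outer measure. For any $u:X\to V$ and $0\le\lambda<1$, put
$$O_\lambda(u;B)=\inf\big\{t>0:\ \mu^*\{x\in B:\|u(x)-c\|>t\}\le\lambda\mu(B)\text{ for some }c\in V\big\}.$$
Also put $\|u\|_{{\rm BMO}(V)}=\sup_B\inf_c\langle\|u-c\|\rangle_B$, using upper integrals if necessary.

Throughout, $T$ is a linear map from $L^r(X)$ to $V$-valued functions modulo null sets. It satisfies
$$\mu^*\{\|Tf\|>t\}\le(W\|f\|_r/t)^r\qquad(t>0),\tag{W}$$
$$O_0(Tf;B)\le L\langle f\rangle_B^*\qquad\text{whenever }f=0\text{ on }B^*.\tag{L}$$
Thus we assume only weak type and the basic bounded oscillation condition, with no decay.

A ball $A$ *crosses* $G$ if it meets both $G$ and $X\setminus G$. We fix a *successor* map $G\mapsto G^+$ on balls and a constant $D\ge1$ such that:

- **(S1)** $G^*\subset G^+$, and $G^+\ne G$ unless $G=X$;
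- **(S2)** $\mu(G^+)\le D\max\{\mu(G),\mu(A)\}$ for every ball $A$ crossing $G$.

Such a map always exists with $D=2K^2$ (§2). For Euclidean balls we take $G^+=G^*=5G$.

Given a ball $B$, put $B_0=B^*$ and $B_{j+1}=B_j^+$. A *staircase at $B$* is a finite sum
$$s=\sum_{j\ge0}a_j1_{B_j},\qquad |a_j|\le w_j:=\big(\mu(B_{j+1})/\mu(B_j)\big)^{1/r}.$$
On a doubling basis the $w_j$ are comparable to 1. Our testing constants are
$$\sigma_\lambda(B)=\sup_{s\text{ a staircase at }B}O_\lambda(Ts;B),\qquad\sigma_\lambda=\sup_B\sigma_\lambda(B),\qquad\tau=\sup_BO_0(T1_{B^*};B).$$
They involve only the action of $T$ on indicators of balls. Clearly $\sigma_\lambda\le\sigma_0$ and $\tau\le\sigma_0$.

A constant is *admissible* if it depends only on $K,D,r$, and also on $\eta$ where doubling is assumed. The letters $C,\gamma$ and the symbol $\lesssim$ refer to admissible constants.

**Theorem 1 (any ball-basis).** *For all $f\in L^r$, all balls $B$, and all $\lambda>0$, $\lambda'\ge0$ with $\lambda+\lambda'<1$,*
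$$O_{\lambda+\lambda'}(Tf;B)\le\big(CW\lambda^{-1/r}+CL+\sigma_{\lambda'}(B)\big)\,\Omega^*(f;B),\tag{2}$$
*provided $\sigma_{\lambda'}(B)<\infty$. Moreover, the following are equivalent. In each, $M$ is some finite constant independent of $f\in L^r$, $B$ and $\lambda\in(0,1)$.*

- **(a)** $O_\lambda(Tf;B)\le M\lambda^{-1/r}\Omega^*(f;B)$.
- **(b)** $O_\lambda(Tf;B)\le M\lambda^{-1/r}\|f\|_{\rm BMO}$.
- **(c)** $\sigma_\lambda\le M\lambda^{-1/r}$.

The hypotheses of Theorem K imply $\sigma_0\lesssim L_\omega$, so Theorem K follows from the case $\lambda'=0$ of (2); see §3.

**Theorem 2 (doubling basis).** *There is an admissible $\lambda_0\in(0,1)$ such that (a)–(c) are also equivalent to each of the following.*

- **(d)** $\sigma_{\lambda_0}<\infty$.
- **(e)** *$\|Tf\|_{{\rm BMO}(V)}\le M\|f\|_{\rm BMO}$ for all $f\in L^r\cap{\rm BMO}$.*

*The least constant in (e) satisfies $\sigma_{\lambda_0}\lesssim M\lesssim W+L+\sigma_{\lambda_0}$.*

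No regularity of the basis is needed.

**Theorem 3 (doubling basis).** *Let $\tau<\infty$. For every $f\in L^r$ there is a $\gamma$-sparse family $\mathcal S$ with the following properties.*

**(i)** *If $\mu(X)=\infty$, then*
$$\|Tf\|\lesssim(W+L+\tau)\sum_{R\in\mathcal S}\Omega(f;R)1_R\quad\text{a.e. on }X.$$
*If $\mu(X)<\infty$, the same bound holds for $T(f-f_X)$.*

**(ii)** *If $\sigma_0<\infty$, then for every ball $B$ there is $c_B\in V$ such that*
$$\|Tf-c_B\|\lesssim(W+L+\sigma_0)\Big(\Omega^*(f;B)+\sum_{R\in\mathcal S,\ \mu(R)\le C\mu(B)}\Omega(f;R)1_R\Big)\quad\text{a.e. on }B.$$

*Conversely, a bound of the form (ii), with any constants independent of $f$ and $B$, forces $\sigma_0<\infty$. When $\mu(X)=\infty$, a bound of the form (i) forces $\tau<\infty$.*

Uniform vanishing gives $\tau\le L$ (§3). So (i) extends Lerner's bound to all uniformly vanishing families satisfying (W) and (L), on all doubling bases. Part (ii) is new even under the hypotheses of Theorem K. Compared with [K2], it has $\Omega$ in place of $\Omega^*$ in the sum, and one sparse family serves all balls.

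**Theorem 4.** *Consider $\mathbb R^d$ with Euclidean balls. Let $(T_\alpha)$ be a countable family of translation-invariant linear operators $L^r\to L^0$ such that $Tf=(T_\alpha f)_\alpha\in\ell^\infty$ satisfies (W) and (L). Then $\sigma_0\lesssim W+L$.*

For such families, both the logarithmic and the vanishing hypotheses can therefore be deleted from Theorem K. Section 6 gives examples that do not lie uniformly in any class $\mathrm{BO}_\omega$ with $\omega(t)\to0$.

The necessity statements concern the $V$-valued estimates, which include the case of a single scalar operator. For the scalar function $\sup_\alpha|T_\alpha f|$ we claim only sufficiency.

**Sources of ideas.** Lemma 6 is a dual form of the summation by parts used for molecules by Coifman and Weiss [CW]. In Theorem 3, the use of $T((f-c)1_{Q^*})$ together with the test on $T1_{Q^*}$ follows Lerner [Le]. Proposition 10 is operator-free in the spirit of [LLO]. Its proof uses neither dyadic cubes nor a recursion: we apply Vitali's selection once, to large subsets of all balls.

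## 2. Staircases and the proof of Theorem 1

The functional $O_\lambda$ is homogeneous, and
$$O_{\lambda+\lambda'}(u+v;B)\le O_\lambda(u;B)+O_{\lambda'}(v;B).$$
Outside a null set, $\|u(x)-u(y)\|\le2O_0(u;B)$ for $x,y\in B$. Combining this with (W), we get for every ball $P$ and every $g\in L^r$
$$\|Tg\|\le2O_0(Tg;P)+2W\|g\|_r\,\mu(P)^{-1/r}\quad\text{a.e. on }P.\tag{3}$$

**Existence of successors.** If $G=X$, put $G^+=X$. Otherwise, balls crossing $G$ exist by (B2). Choose one, $A_0$, for which $\max\{\mu(G),\mu(A_0)\}$ is at most twice its infimum over all crossing balls. Let $H$ be whichever of $A_0$ and $G^*$ has the larger measure, and put $G^+=H^*$. Then $G^+\supset A_0\cup G^*$ and $\mu(G^+)\le K^2\max\{\mu(G),\mu(A_0)\}$. This gives (S1) and (S2) with $D=2K^2$.

**Chains.** A *chain* is a sequence of balls $G_0,G_1,\dots$ with $G_{j+1}=G_j^+$. We record five facts.

**(C1)** If a ball $A$ meets $G$ and $A\not\subset G^+$, then $\mu(A)>2\mu(G)$ by (B4). Hence $\mu(G^+)\le D\mu(A)$ by (S2).

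**(C2)** If $G_{j+1}\ne X$, then $\mu(G_{j+2})>2\mu(G_j)$, by (C1) with $A=G_{j+2}$. Hence, for $p>0$, we have $\sum_{j\le n}\mu(G_j)^p\le C_p\mu(G_n)^p$ whenever $G_{n-1}\ne X$.

**(C3)** Either some $G_n$ equals $X$, or $\mu(G_n)\to\infty$. In both cases every ball lies in some $G_n$. Indeed, by (C1) this is true for every ball that meets a member of the chain. By (B2) the chain therefore covers $X$.

**(C4)** If $A\supset B$ and $n$ is the least index with $A\subset B_n$, then $\mu(B_n)\lesssim\mu(A)$. For $n=0$ this is (B4). For $n\ge1$ the ball $A$ crosses $B_{n-1}$, so by (S2) it suffices to bound $\mu(B_{n-1})$. This is at most $K\mu(A)$ if $n=1$, and at most $D\mu(A)$ by (C1) if $n\ge2$.

**(C5)** If the basis is doubling, every ball $G\ne X$ is crossed by a ball of measure at most $\max\{\eta,K\}\mu(G)$. After enlarging $D$, we then have $\mu(G^+)\le D\mu(G)$ for all $G$.

**Lemma 5.** *Every staircase satisfies $\|s\|_{\rm BMO}\lesssim1$.*

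*Proof.* Fix a ball $A$, and let $J$ be the set of $j$ for which $A$ crosses $B_j$. This set is finite by (C3). On $A$, the function $s$ differs by a constant from $\sum_{j\in J}a_j1_{B_j}$. Assume $J\ne\emptyset$ and let $m=\max J$. We have
$$\|a_j1_{B_j\cap A}\|_r^r\le\frac{\mu(B_{j+1})}{\mu(B_j)}\min\{\mu(B_j),\mu(A)\}.$$
For $j=m$ this is at most $D\mu(A)$, by (S2). For $j<m$ it is at most $\mu(B_{j+1})$.

If $J$ contains some $j<m$, then $A$ meets $B_{m-1}$ and $A\not\subset B_m$. By (C2) and (C1),
$$\sum_{j<m}\mu(B_{j+1})^{1/r}\lesssim\mu(B_m)^{1/r}\lesssim\mu(A)^{1/r}.$$
Minkowski's inequality now gives $\Omega(s;A)\lesssim1$. ∎

**Lemma 6.** *Let $f\in L^r$, let $B$ be a ball, and let $F>\Omega^*(f;B)$. Then $f=Fs+h$, where $s$ is a staircase at $B$,*
$$\langle h\rangle_B^*\lesssim F,\qquad\text{and}\qquad h=f-f_{B^*}\text{ on }B^*.$$

*Proof.* If $\mu(X)<\infty$, let $N$ be the least index with $B_N=X$. Otherwise choose $N$ with $\|f\|_r^r\le F^r\mu(B_N)$. Both choices are possible by (C3). Define $s$ by
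$$Fs=\sum_{j<N}(f_{B_j}-f_{B_{j+1}})1_{B_j}+f_{B_N}1_{B_N}.$$
For $j<N$,
$$|f_{B_j}-f_{B_{j+1}}|\le\langle f-f_{B_{j+1}}\rangle_{B_j}\le w_j\,\Omega(f;B_{j+1})\le w_jF.$$
If $\mu(X)=\infty$, then $|f_{B_N}|\le F\le w_NF$. If $\mu(X)<\infty$, then $B_j=X$ and $w_j=1$ for all $j\ge N$, so the last term can be spread over finitely many such indices. In both cases $s$ is a staircase.

Put $B_{-1}=\emptyset$. The function $h=f-Fs$ equals $f-f_{B_j}$ on $B_j\setminus B_{j-1}$ for $0\le j\le N$, and it equals $f$ outside $B_N$. Let $A\supset B$, and take $n$ as in (C4). By (C2) and (C4),
$$\int_A|h|^r\le F^r\sum_{j\le\min(n,N)}\mu(B_j)+1_{\{n>N\}}\|f\|_r^r\lesssim F^r\mu(B_n)\lesssim F^r\mu(A).$$
Here we used that $n>N$ can occur only if $\mu(X)=\infty$. ∎

**Proof of Theorem 1.** For any $h\in L^r$, apply (W) to $h1_{B^*}$ and (L) to $h1_{X\setminus B^*}$. This gives
$$O_\lambda(Th;B)\le\big(W(K/\lambda)^{1/r}+L\big)\langle h\rangle_B^*.\tag{4}$$
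With the decomposition of Lemma 6,
$$O_{\lambda+\lambda'}(Tf;B)\le O_\lambda(Th;B)+F\sigma_{\lambda'}(B).$$
Use (4) and let $F\downarrow\Omega^*(f;B)$ to obtain (2).

Taking both parameters in (2) equal to $\lambda/2$ gives (c)⇒(a). The implication (a)⇒(b) is trivial, and (b)⇒(c) follows from Lemma 5. ∎

*Remark.* Conditions (W) and (L) were used only through (4). Since $\Omega^*(h;B)\le2\langle h\rangle^*_B$, an estimate of this kind is itself necessary for (a). Thus an arbitrary linear operator satisfies (a) if and only if it satisfies both (c) and a bound $O_\lambda(Th;B)\le M\lambda^{-1/r}\langle h\rangle_B^*$.

## 3. Theorem K as a special case

For a family $(T_\alpha)_{\alpha\in I}$, take $V=\ell^\infty(I)$ and $Tf=(T_\alpha f)_\alpha$. If $I$ is uncountable, the exceptional null sets in the hypotheses are understood to be independent of $\alpha$, as the proof in [K3] also requires. Then
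$$O_0(Tg;B)\le\sup_\alpha\mathrm{OSC}_B(T_\alpha g).$$
In particular $L\le L_\omega$. Since
$$\sup_\alpha|T_\alpha f|=\max\{\sup_\alpha T_\alpha f,\ \sup_\alpha T_\alpha(-f)\},\qquad\inf_\alpha T_\alpha f=-\sup_\alpha T_\alpha(-f),$$
condition (W) holds with $W\le2\|\mathcal T\|_{L^r\to L^{r,\infty}}$ for each of the three choices of $\mathcal T$. The supremum, the infimum and the norm are 1-Lipschitz functions on $V$. Hence
$$\mathrm{OSC}_{B,\beta}(\mathcal Tf)\le2O_{(1-\beta)/2}(Tf;B).$$
So (1) follows from (2) with $\lambda'=0$ and the next proposition.

**Proposition 7.** *A uniformly vanishing family has $\tau\le L$. Under the hypotheses of Theorem K, $\sigma_0\lesssim L_\omega$.*

*Proof.* By (C3), uniform vanishing gives $O_0(T1_{B_m};B)\to0$ as $m\to\infty$. Applying (L) to $1_{B_m}-1_{B_0}$ then gives $\tau\le L$.

Now let $s=\sum_{j\le N}a_j1_{B_j}$ be a staircase. Put $v=\sum_ja_j$ and $g=s-v1_{B_m}$, where $m\ge N$. Then $g=0$ on $B^*$. By (C5), $|g|\le\sum_{j<n}|a_j|\lesssim n$ on $B_n$.

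Let $A\supset B$, and take $n$ as in (C4). By (C2), $2^{\lfloor n/2\rfloor}\mu(B)\le\mu(B_n)\lesssim\mu(A)$. Therefore
$$\langle g\rangle_A\lesssim n\lesssim\log\big(1+\mu(A)/\mu(B)\big).$$
It follows that $O_0(Ts;B)\le CL_\omega+|v|\,O_0(T1_{B_m};B)$. Let $m\to\infty$. ∎

## 4. Sparse domination by Vitali selection

In §§4–5 the basis is doubling, and $D$ is as in (C5).

**Vitali selection.** Let $(E_i)$ be nonempty sets with weights $0<\rho_i\le M$. Then there is a pairwise disjoint subfamily such that every $E_i$ meets a selected $E_j$ with $\rho_i\le2\rho_j$. To construct it, treat the classes $2^{-k-1}M<\rho_i\le2^{-k}M$ in turn, for $k=0,1,\dots$. From each class choose a maximal disjoint family of sets that miss all sets chosen earlier.

**Lemma 8.**

1. *Let $0\le\varphi\in L^1$. The union of all balls $P$ with $\mu(P)\le\int_P\varphi$ has outer measure at most $K\int\varphi$.*
2. *If $0<\mu(Z)<\infty$, then some ball $P$ satisfies $\mu(P\cap Z)>\mu(P)/2$.*

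*Proof.* (1) Apply Vitali selection to these balls, with weights $\mu(P)$. The measures of the selected balls sum to at most $\int\varphi$, so there are countably many of them. Their hulls cover the union.

(2) Suppose not, and take $U$ from (B3) with $\mu(U\triangle Z)<\varepsilon$. Every ball $P\subset U$ satisfies $\mu(P)\le\int_P2\cdot1_{U\setminus Z}$. By (1), $\mu(Z)-\varepsilon\le\mu(U)\le2K\varepsilon$. This is false for small $\varepsilon$. ∎

**Lemma 9.** *Suppose every ball $Q$ has a measurable subset $E_Q$ with $\mu(E_Q)\ge\frac34\mu(Q)$. Then there are a $\frac12$-sparse family $\mathcal S_0$ and a map $\pi$ from the set of all balls to $\mathcal S_0$ such that*
$$P\cap E_{\pi(P)}\ne\emptyset,\qquad\mu(P)\le C_0\,\mu(\pi(P)),\qquad\text{where }C_0=2D^3.$$

*Proof.* Fix a chain $(G_n)$, and put $G_n=\emptyset$ for $n<0$. Let $n(Q)$ be the least $n$ with $Q\subset G_n$. Define
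$$E'_Q=E_Q\setminus G_{n(Q)-4},\qquad\rho_Q=\mu(Q)/\mu(G_{n(Q)})\le1.$$
If $Q$ meets $G_{n-4}$, where $n=n(Q)$, then (C1) and (C2) give $\mu(Q)>2\mu(G_{n-2})>4\mu(G_{n-4})$. So in all cases $\mu(E'_Q)\ge\mu(Q)/2$.

Apply Vitali selection to the sets $E'_Q$ with weights $\rho_Q$, and let $\mathcal S_0$ consist of the selected balls $Q$. This family is countable because $X$ is $\sigma$-finite by (C3), and it is $\frac12$-sparse.

For every ball $P$ there is $Q=\pi(P)\in\mathcal S_0$ with $E'_P\cap E'_Q\ne\emptyset$ and $\rho_P\le2\rho_Q$. A common point lies in $G_{n(Q)}\setminus G_{n(P)-4}$, so $n(P)\le n(Q)+3$. Hence
$$\mu(P)=\rho_P\,\mu(G_{n(P)})\le2\rho_QD^3\mu(G_{n(Q)})=C_0\,\mu(Q).\qquad∎$$

**Enlargements.** Let $t\ge1$. Take the first ball among $Q,Q^+,Q^{++},\dots$ that equals $X$ or has measure at least $t\mu(Q)$, and let $Q[t]$ be its hull. Then:

- $Q[t]$ contains every ball $P$ that meets $Q$ and has $\mu(P)\le t\mu(Q)$;
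- $\mu(Q[t])\le KDt\,\mu(Q)$;
- either $Q[t]=X$ or $\mu(Q[t])\ge t\mu(Q)$.

Put
$$C_1=2K^2DC_0,\qquad C_2=K^2DC_1,\qquad\widehat Q=Q[2C_0],\qquad\widetilde Q=Q[KC_1].$$
Then $K\mu(\widehat Q)\le C_1\mu(Q)$ and $\mu(\widetilde Q)\le C_2\mu(Q)$.

Given sets $E_Q$ as in Lemma 9, say that $P$ is *attached* to $Q$ if $P\cap E_Q\ne\emptyset$ and $\mu(P)\le C_1\mu(Q)$. In that case $P^*\subset\widetilde Q$.

**Proposition 10.** *Suppose every ball $Q$ is given a set $E_Q$ as in Lemma 9, functions $u_Q,v_Q:X\to V$, and a number $a_Q\ge0$. Assume that whenever $P$ is attached to $Q$,*
$$\|u_P\|\le a_Q\ \text{ on }E_P,\qquad\|u_P-v_Q\|\le a_Q\ \text{ a.e. on }P.\tag{5}$$
*Then, for every ball $B$ and almost every $x\in B$, there are distinct $Q_0,\dots,Q_i\in\mathcal S_0$ such that*
$$\|u_{B^*}(x)\|\le3\sum_{j=0}^ia_{Q_j}.$$
*Moreover, $x\in\widetilde Q_j$ for all $j$, $\mu(Q_j)<\mu(B)$ for $j<i$, and $B\subset\widetilde Q_i$.*

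*Proof.* Fix $B$. Among countable families $\mathcal P$ of balls of measure at most $2\mu(B)$, choose one that minimizes the measure of $Z=B\setminus\bigcup_{P\in\mathcal P}E_P$. The minimum is attained by the union of a minimizing sequence.

If $\mu(Z)>0$, the ball $P$ from Lemma 8(2) satisfies $\mu(P)<2\mu(B)$ and $\mu(E_P\cap Z)>0$. This contradicts minimality, so $\mu(Z)=0$.

Let $x\in B\cap E_{P_0}$ with $P_0\in\mathcal P$. Define
$$Q_j=\pi(P_j),\qquad P_{j+1}=\widehat Q_j\qquad(j\ge0).$$
Then $x\in P_0\subset P_1\subset\cdots$, and both $P_j$ and $P_{j+1}$ are attached to $Q_j$. In particular $x\in\widetilde Q_j$. If $P_{j+1}\ne X$, then
$$\mu(Q_{j+1})\ge\mu(P_{j+1})/C_0\ge2\mu(Q_j).$$
So there is a least $i\ge0$ with $\mu(P_{i+1})\ge\mu(B)$. For $j<i$ we have $\mu(Q_j)\le\mu(P_{j+1})<\mu(B)$, and hence $P_{j+1}\neq X$. Thus $Q_0,\dots,Q_i$ are distinct.

Since $x\in P_i\cap B$ and $\mu(P_i)\le2\mu(B)$, we have $P_i\subset B^*$. Also $\mu(B^*)\le K\mu(\widehat Q_i)\le C_1\mu(Q_i)$. So $B^*$ is attached to $Q_i$.

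As $x$ varies, only countably many attached pairs occur. Outside the corresponding null sets, (5) gives
$$\|u_{B^*}(x)\|\le\|u_{P_0}(x)\|+\sum_{j<i}\|u_{P_{j+1}}(x)-u_{P_j}(x)\|+\|u_{B^*}(x)-u_{P_i}(x)\|\le a_{Q_0}+2\sum_{j\le i}a_{Q_j}.\qquad∎$$

The family $\mathcal S=(\widetilde Q)_{Q\in\mathcal S_0}$ is $\gamma$-sparse with $\gamma=1/(2C_2)$, and it does not depend on $B$.

## 5. Proofs of Theorems 2 and 3

We first prove a version of the John–Strömberg theorem [S] that needs no regularity of the basis.

**Lemma 11.** *Let $\lambda_1=1/(16KC_2)$, and suppose $\sup_QO_{\lambda_1}(u;Q)<a<\infty$. Then for every ball $B$ there are $c\in V$ and a measurable $\phi\ge0$ such that*
$$\|u-c\|\le a\phi\ \text{ a.e. on }B,\qquad\int_Be^{\phi/C}\lesssim\mu(B).$$

*Proof.* For each ball $Q$, choose $c_Q\in V$ and a measurable $N_Q\subset Q$ such that $\mu(N_Q)\le\lambda_1\mu(Q)$ and $\|u-c_Q\|\le a$ on $Q\setminus N_Q$.

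By Lemma 8(1), the balls $P$ with $\mu(P\cap N_{\widetilde Q})>\mu(P)/2$ are covered by a measurable set $U_Q$ with
$$\mu(U_Q)\le2K\lambda_1C_2\,\mu(Q)=\mu(Q)/8.$$
Put
$$E_Q=Q\setminus(N_Q\cup U_Q),\qquad u_Q=u-c_Q,\qquad v_Q=u-c_{\widetilde Q},\qquad a_Q=2a.$$
If $P$ is attached to $Q$, then $P\subset\widetilde Q$ and $P\not\subset U_Q$. So $P$ contains a point outside $N_P\cup N_{\widetilde Q}$. Hence $\|c_P-c_{\widetilde Q}\|\le2a$, and (5) holds.

By Proposition 10, $\|u-c_{B^*}\|\le6a(1+\nu)$ a.e. on $B$, where
$$\nu=\sum_{R\in\mathcal S,\ \mu(R)\le C_2\mu(B)}1_R.$$
For any ball $A$ and any $t\ge1$, sparseness gives
$$\sum_{R\in\mathcal S,\ R\cap A\ne\emptyset,\ \mu(R)\le t\mu(A)}\mu(R)\le\gamma^{-1}\mu(A[t])\lesssim t\mu(A).\tag{6}$$
Expand $\nu^m$ and order the $m$ balls by decreasing measure. This gives $\int_B\nu^m\le m!\sum\mu(R_m)$. The sum is over sequences in $\mathcal S$ in which $R_1$ meets $B$, $\mu(R_1)\le C_2\mu(B)$, and each $R_{k+1}$ meets $R_k$ and has no larger measure.

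Applying (6) $m$ times yields $\int_B\nu^m\le m!\,C^m\mu(B)$. Hence $\int_Be^{\nu/(2C)}\le2\mu(B)$. Take $\phi=6(1+\nu)$. ∎

**Proof of Theorem 2.** Put $\lambda_0=\lambda_1/2$. The implication (c)⇒(d) is trivial. If (d) holds, then (2) gives
$$\sup_QO_{\lambda_1}(Tf;Q)\lesssim(W+L+\sigma_{\lambda_0})\|f\|_{\rm BMO}.$$
Lemma 11 then gives (e) with $M\lesssim W+L+\sigma_{\lambda_0}$. By Chebyshev's inequality, (e) implies (b) with the same $M$. Lemma 5 then gives $\sigma_{\lambda_0}\lesssim M$. ∎

**Proof of Theorem 3.** Put $u_P=T\big((f-f_{P^*})1_{P^*}\big)$. By (W) there is a measurable $N_P\subset P$ with $\mu(N_P)\le\mu(P)/8$ and
$$\|u_P\|\le(8K)^{1/r}W\,\Omega(f;P^*)\quad\text{on }P\setminus N_P.\tag{7}$$

*Step 1: the sets $E_Q$.* Let $t=(24KC_2)^{1/r}$. For a ball $Q$, put
$$R=\widetilde Q,\qquad g=(f-f_R)1_R,\qquad m=\Omega(f;R),\qquad v_Q=Tg.$$
By (W) there is a measurable set $F_Q$ with $\mu(F_Q)\le t^{-r}\mu(R)$ such that $\|v_Q\|\le tWm$ outside $F_Q$.

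Call a ball $P$ *bad* if $\langle g\rangle_P>tm$ or $\mu(P\cap F_Q)>\mu(P)/2$. If $m=0$, the first alternative never occurs. Apply Lemma 8(1) with $\varphi=|g|^r/(tm)^r$ and with $\varphi=2\cdot1_{F_Q}$. It shows that the bad balls are covered by a measurable set $U_Q$ with
$$\mu(U_Q)\le3Kt^{-r}\mu(R)\le\mu(Q)/8.$$
Put $E_Q=Q\setminus(N_Q\cup U_Q)$.

*Step 2: verification of (5).* Let $P$ be attached to $Q$. Then $P^*\subset R$, and no ball containing $P$ is bad. Hence
$$\langle g\rangle_P^*\le tm,\qquad|g_{P^*}|\le tm,\qquad\Omega(f;P^*)\le2tm.$$
By (7), $\|u_P\|\lesssim Wm$ on $P\setminus N_P$, and this set contains $E_P$. Next,
$$v_Q-u_P=g_{P^*}\,T1_{P^*}+T(g1_{X\setminus P^*}),$$
so $O_0(v_Q-u_P;P)\le(\tau+L)tm$. The set $P\setminus(N_P\cup F_Q)$ has positive measure, and on it $\|v_Q-u_P\|\lesssim Wm$. Therefore (5) holds with
$$a_Q=C(W+L+\tau)\,\Omega(f;\widetilde Q).$$

*Step 3: proof of (i).* By Proposition 10, for every ball $B$,
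$$\|u_{B^*}\|\lesssim(W+L+\tau)\sum_{R\in\mathcal S}\Omega(f;R)1_R\quad\text{a.e. on }B.\tag{8}$$
If $\mu(X)<\infty$, then $X$ is a ball by (C3), and we take $B=X$.

Otherwise, note that $Tf-u_P=T(f_{P^*}1_{P^*}+f1_{X\setminus P^*})$. The function in parentheses has $L^r$ norm at most $\|f\|_r$. By (3), (L) and the definition of $\tau$,
$$\|Tf-u_P\|\lesssim(W+L+\tau)\|f\|_r\,\mu(P)^{-1/r}\quad\text{a.e. on }P.$$
So $u_{G_n^*}\to Tf$ a.e. along any chain $(G_n)$. Now (i) follows from (8) with $B=G_n$.

*Step 4: proof of (ii).* In Proposition 10 the last ball satisfies $\Omega(f;\widetilde Q_i)\le\Omega^*(f;B)$, and the others satisfy $\mu(\widetilde Q_j)\le C_2\mu(B)$. So $\|u_{B^*}\|$ is bounded a.e. on $B$ by the right-hand side of (ii).

Apply Lemma 6 at the ball $P=B^*$. It gives $Tf-u_P=F\,Ts+T(h1_{X\setminus P^*})$. Using (L) and letting $F\downarrow\Omega^*(f;P)$, we obtain
$$O_0(Tf-u_P;P)\lesssim(\sigma_0+L)\,\Omega^*(f;P)\le(\sigma_0+L)\,\Omega^*(f;B).$$
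Take for $c_B$ the value of $Tf-u_P$ at a point of $P$ outside the exceptional null set. This proves (ii).

*Step 5: necessity.* In a $\gamma$-sparse family, at most $2K/\gamma$ balls with measure in a range $(t,2t]$ contain a given point. Indeed, they all lie in the hull of any one of them.

Suppose $f$ is constant on $B^*$ and $x\in B\cap R$. Then $\Omega(f;R)=0$ unless $\mu(R)>2\mu(B)$.

If $f$ is a staircase at $B$, the sum in (ii) therefore has boundedly many nonzero terms at $x$. Lemma 5 then gives $\sigma_0<\infty$.

If $f=1_{B^*}$, then $\Omega(f;R)\le2(K\mu(B)/\mu(R))^{1/r}$. So the sum in (i) is bounded on $B$ by a geometric series, uniformly in $B$. Hence $\tau<\infty$. ∎

## 6. Translation-invariant families

**Proof of Theorem 4.** Let $B$ have radius $\rho$. Then $B_j=5^{j+1}B$ and $w_j=5^{d/r}$. It suffices to prove
$$O_0(T1_{B_j};B)\lesssim(W+L)\,5^{-j/r}\qquad(j\ge0),\tag{9}$$
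since summing over $j$ then bounds $\sigma_0(B)$.

Let $j\ge1$, $P=5^{j-1}B$ and $|z|<2\rho$. The function $g_z=1_{B_j}-1_{B_j}(\cdot+z)$ vanishes on $P^*=5^jB$. It is supported within distance $2\rho$ of $\partial B_j$, so $\|g_z\|_r^r\lesssim5^{-j}|P|$. Also $\langle g_z\rangle^*_P\le\|g_z\|_r|P|^{-1/r}$.

By translation invariance, (3) and (L),
$$\|T1_{B_j}(x)-T1_{B_j}(x+z)\|=\|Tg_z(x)\|\lesssim(W+L)\,5^{-j/r}\quad\text{for a.e. }x\in B.$$
Since the family is countable, the left side is measurable in $(x,z)$. By Fubini's theorem, the same bound holds for $\|T1_{B_j}(x)-T1_{B_j}(y)\|$ for almost all $(x,y)\in B\times B$. Fixing a suitable $y$ gives (9) for $j\ge1$. The case $j=0$ follows by applying (L) to $1_{B_1}-1_{B_0}$. ∎

In the next two examples, (1) holds with $L$ in place of $L_\omega$, and so do all the estimates of Theorems 1–3.

**Example A: maximal truncations under the plain Dini condition.** Let $k$, with $|k(x)|\le|x|^{-d}$, be the kernel of an $L^2$-bounded convolution Calderón–Zygmund operator with a Dini modulus of continuity. Put $k_\varepsilon=k1_{\{|\cdot|>\varepsilon\}}$ and $T_\varepsilon f=k_\varepsilon*f$ for rational $\varepsilon>0$. Take $r=1$.

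Condition (W) is the classical weak $(1,1)$ bound for $\sup_\varepsilon|T_\varepsilon f|$; see for example [HRT]. For $x,x'\in B$ and $y\notin5B$,
$$|k_\varepsilon(x-y)-k_\varepsilon(x'-y)|\le|k(x-y)-k(x'-y)|+\varepsilon^{-d}1_{\{|x-y|\le2\varepsilon\}}.$$
The first term is handled by the Dini condition on dyadic annuli. The second is nonzero only if $B(x,2\varepsilon)\supset B$. So (L) holds.

**Example B: maximal convolutions with no smoothness.** Let $T_\alpha f=k_\alpha*f$ be a countable family with $|k_\alpha|\le\Phi_\alpha$. Assume that the $\Phi_\alpha$ are radial and non-increasing, and that $\sup_\alpha\|\Phi_\alpha\|_1<\infty$. No logarithmic moment is assumed.

Then $\sup_\alpha|T_\alpha f|$ is dominated by the centered Hardy–Littlewood maximal function. This gives (W) for every $r$. It also gives (L), because a ball centered in $B$ that is not contained in $5B$ contains $B$.

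Such families can lie outside Theorem K for every $r$. On $\mathbb R$, take
$$k_n(y)=n^{-1}1_{[0,n]}(y)\cos y,\qquad f_n(y)=1_{[-n/2,-n/4]}(y)\cos y,\qquad B=(-2,2).$$
For large $n$ we have $f_n=0$ on $5B$, and $k_n*f_n(x)=\frac18\cos x+O(1/n)$ on $B$. On the other hand,
$$\sup_{A\supset B}\omega(|A|/|B|)\langle f_n\rangle_A\le\omega(n/16).$$
Hence $\sup_nL_\omega(T_n)=\infty$ whenever $\omega(t)\to0$.

## 7. Sharpness

Theorem K cannot be improved merely by weakening its modulus.

**Proposition 12.** *Let $\omega:[1,\infty)\to[0,1]$ be non-increasing, with $\sup_t\omega(t)\log t=\infty$. On the doubling basis of dyadic intervals of $[0,\infty)$ there is a vanishing, $L^r$-bounded operator $T\in\mathrm{BO}_\omega$ for which (1) and (a)–(e) all fail.*

*Proof.* Take $B^*=B^+$ to be the dyadic parent of $B$, and let $I_k=[0,2^k)$. Choose distinct integers $k_m\ge1$ with $k_m\,\omega(2^{k_m})\ge2^m$ for $m\ge1$. Put $c_{k_m}=2^{-m}\omega(2^{k_m})$, and $c_k=0$ for all other $k$. Then
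$$\sum_kc_k\le\sum_k\frac{c_k}{\omega(2^k)}\le1,\qquad\sum_kkc_k=\infty.$$
Define
$$Tf=\psi(f)\,1_{[0,1/2)},\qquad\psi(f)=\sum_{k\ge1}c_k(f_{I_0}-f_{I_k}).$$
Since $|\psi(f)|\le2\|f\|_r$, the operator $T$ is bounded on $L^r$. Since $0\le\psi(1_{I_n})\le\sum_{k>n}c_k\to0$, it is vanishing.

The function $Tf$ is constant on every dyadic interval other than the $I_n$, $n\ge0$. If $f=0$ on $I_n^*$, then
$$|\psi(f)|\le\sum_{k>n}\frac{c_k}{\omega(2^k)}\,\omega(2^{k-n})\langle f\rangle_{I_k}\le\sup_{k>n}\omega(2^{k-n})\langle f\rangle_{I_k}.$$
So $L_\omega(T)\le1$.

Finally, $s_N=\sum_{j=1}^N1_{I_j}$ is a staircase at $I_0$, and
$$\psi(s_N)=\sum_kc_k\sum_{j=1}^{\min(N,k-1)}(1-2^{j-k})\ge\frac12\sum_kc_k\min(N,k-1)\to\infty.$$
For $\lambda<1/2$ we have $O_\lambda(Ts_N;I_0)=\psi(s_N)/2$, while $\|s_N\|_{\rm BMO}\lesssim1$ by Lemma 5. ∎

This operator has $\tau\le L$, so it satisfies the global sparse bound of Theorem 3(i). That bound therefore implies neither (1) nor boundedness on BMO.

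**The weights $w_j$ are needed.** Let $X=\{a,b,c\}$, with masses $1,1,N$, where $N\ge3$. The singletons, $B=\{a,b\}$ and $X$ form a ball-basis with $K=2$ and $B^*=B$. With $\omega(t)=1/\log(1+t)$, put
$$Tf=\omega(1+N/2)\,\big(f(c)-f_B\big)\,1_{\{a\}}.$$
Then $T1=0$, $W\le2$ and $L_\omega(T)\le2$. If the weights $w_j$ were replaced by 1, the constant $\sigma_0(B)$ would be at most 1. But for $f=1_B$,
$$\mathrm{OSC}_{B,1/2}(Tf)=\frac1{\log(2+N/2)},\qquad\Omega^*(f;B)\le2(2/N)^{1/r}.$$
The ratio tends to infinity with $N$. So the constant in Theorem K must depend on the doubling constant $\eta$. The constant in Theorem 1 does not depend on $\eta$, and that theorem would be false without the weights.
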